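\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbb Q}
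\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}

\title[Coherence, nilpotents and dimension]{Coherence up to nilpotents and\\
the dimension of stably coherent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Vasconcelos's question on one-dimensional coherent domains asks whether
coherence restricts the geometry of a ring. We prove that every countable
ring is the quotient of a coherent ring by a nil ideal. By contrast, a
stably coherent ring with a dualizing module of FP-injective dimension $s$
has valuative dimension at most its Krull dimension plus $s$. This bound is
attained by a one-dimensional stably coherent local domain whose integral
closure is not Pr\"ufer.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Rings are commutative and unital. A ring $R$ is \emph{coherent} if the
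relations on any finite list of its elements form a finitely generated
module. It is \emph{stably coherent} if $R[T_1,\ldots,T_n]$ is coherent for
every $n$. The \emph{valuative dimension} of $R$ is
\[
 \dim_v R=\sup_{n\geq0}\bigl(\dim R[T_1,\ldots,T_n]-n\bigr).
\]
For a domain, this is the supremum of the dimensions of its valuation
overrings. It equals $\dim R$ for Noetherian rings and for Pr\"ufer
domains. A one-dimensional domain has Pr\"ufer integral closure exactly
when its valuative dimension is one.

Vasconcelos asked whether every one-dimensional coherent domain has
Pr\"ufer integral closure; see \cite[\S3]{Papick} and Conjecture~C$_3$ of
\cite{GV}. His question is thus the first case of a general one:
\emph{how much of the dimension theory of Noetherian rings is forced by
coherence?} Tran, Vo and Nguyen \cite{TVN} recently answered the first case
negatively by an ultraproduct construction. Their example leaves two
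issues open. It does not show what restrictions, if any, coherence does
impose. It also does not address stable coherence, the form of the
hypothesis that passes to finitely presented algebras: they leave the
coherence of the polynomial ring over their domain undetermined.

Our main theorem settles the first issue for countable rings, in all
dimensions. A ring $C$ is \emph{self-FP-injective} if $\Ext^1_C(M,C)=0$
for every finitely presented module $M$.

\begin{theorem}\label{thm:nil}
For every countable ring $B$ there are a countable coherent
self-FP-injective ring $C$ and a surjection $C\to B$ whose kernel consists
of nilpotent elements.
\end{theorem}

The rings $B$ and $C$ have the same reduction. They therefore have the same
spectrum, the same integral quotients, and the same chains of primes in
every polynomial extension. Any property of the reduction that holds for
all coherent rings must hold for all countable rings.

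For the second issue we use duality, as Glaz and Vasconcelos did in their
positive result \cite[Proposition~4.14]{GV}. A \emph{dualizing module} of a
coherent ring $R$ is a finitely presented module $\omega$ such that
\begin{equation}\label{eq:dualizing}
 \begin{gathered}
 R\xrightarrow{\ \sim\ }\Hom_R(\omega,\omega),\qquad
 \Ext^i_R(\omega,\omega)=0\quad(i>0),\\
 \Ext^i_R(M,\omega)=0\quad(i>s,\ M\text{ finitely presented})
 \end{gathered}
\end{equation}
for some integer $s\geq0$. The least such $s$ is the \emph{FP-injective
dimension} $s(\omega)$. For instance, $\omega=R$ is dualizing if $R$ is
self-FP-injective or has finite weak global dimension.

\begin{theorem}\label{thm:bound}
Let $R$ be a coherent ring with a dualizing module $\omega$. If
$R[T_1,\ldots,T_n]$ is coherent, then
\[
 \dim R[T_1,\ldots,T_n]\leq n+\dim R+s(\omega).
\]
In particular, $\dim_vR\leq\dim R+s(\omega)$ if $R$ is stably coherent.
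A one-dimensional stably coherent domain with a dualizing module has
valuative dimension at most two.
\end{theorem}

Vasconcelos's question predicts the value one in the last statement. The
value two does occur, so his question has a negative answer even for stably
coherent domains.

\begin{theorem}\label{thm:example}
Let $k$ be a countable field and $V=k(z)[y]_{(y)}$. There is a
one-dimensional stably coherent local domain $D$, which is a dualizing
module over itself, whose integral closure is $k+yV$. This integral closure
is not Pr\"ufer, and $\dim_vD=2$.
\end{theorem}

Both constructions are direct limits of Noetherian Gorenstein rings, each
obtained from the previous one by adjoining variables and imposing
equations one at a time. The transition maps need not be flat. However,
once the cokernel of a matrix has enough depth, no later equation creates a
new relation on its columns. The main point of
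Section~\ref{sec:construction} is that any finitely generated module can be
made maximal Cohen--Macaulay by such extensions, and that this can be done
with a retraction to the original ring. The retraction preserves a given
map to $B$.

Section~\ref{sec:obstruction} proves Theorem~\ref{thm:bound} by showing that
depth cannot decrease along a chain of primes of the polynomial ring.
Section~\ref{sec:example} proves Theorem~\ref{thm:example}.
Section~\ref{sec:literature} discusses earlier work, and shows that
Theorem~\ref{thm:nil} fails for uncountable rings and fails if reduction is
replaced by integral closure.

We use the basic permanence properties of coherence from
\cite[Chapter~2]{Glaz}. Over a coherent ring, finitely presented modules
form an abelian category and have resolutions by finite free modules, so
$\Ext$ out of them commutes with direct limits and flat base change. We
also use Rees's isomorphism: if $u$ is a nonzerodivisor on a ring $P$ and on
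a $P$-module $W$, and $uL=0$, then
\begin{equation}\label{eq:rees}
 \Hom_P(L,W)=0,\qquad
 \Ext^{i+1}_P(L,W)\cong\Ext^i_{P/uP}(L,W/uW)\quad(i\geq0).
\end{equation}

\section{The construction}\label{sec:construction}

In this section a \emph{Gorenstein ring} is a Noetherian Gorenstein ring of
finite Krull dimension. A finitely generated module $M$ over such a ring
$R$ is \emph{maximal Cohen--Macaulay}, or \emph{MCM}, if $\Ext^i_R(M,R)=0$
for all $i>0$. We need the following standard facts \cite[Chapter~3]{BH}.
The injective dimension of $R$ is $d=\dim R$, so a $d$th syzygy is MCM.
The associated primes of an MCM module, in particular those of $R$, are
minimal primes of $R$. Polynomial rings over $R$ and quotients of $R$ by
nonzerodivisors are Gorenstein.

Call a map
\[
 R\longrightarrow R[t_1,\ldots,t_m]/(h)
\]
\emph{elementary} if $h$ is a nonzerodivisor of $R[t_1,\ldots,t_m]$, and
\emph{centered} if moreover $h\in(t_1,\ldots,t_m)$. A \emph{tower} is a
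finite composite of elementary maps; it is centered if each of them is. A
centered tower $R\to R'$ has a retraction $R'\to R$, obtained by sending
the new variables to zero. Note that $R\to R[t]=R[t,t']/(t')$ is centered.

\begin{lemma}\label{lem:persist}
Let $R\to R'$ be a tower over a Gorenstein ring, and let $M$ be MCM over
$R$. Then $\Tor^R_i(M,R')=0$ for $i>0$, and $M\otimes_RR'$ is MCM over $R'$.
\end{lemma}
\begin{proof}
It suffices to treat $R'=P/hP$ with $P=R[t_1,\ldots,t_m]$. The module
$N=M\otimes_RP$ is MCM over $P$, so $h$ is a nonzerodivisor on $N$. This
gives the vanishing of Tor. It also gives
$\Ext^i_{R'}(N/hN,R')\cong\Ext^i_P(N,P/hP)$. The last group is zero for
$i>0$, by the long exact sequence of $0\to P\to P\to P/hP\to0$.
\end{proof}

\begin{proposition}\label{prop:mcm}
Let $M$ be a finitely generated module over a Gorenstein ring $R$. There is
a centered tower $R\to R'$ such that $M\otimes_RR'$ is MCM over $R'$.
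\end{proposition}
\begin{proof}
We argue by induction on $d=\dim R$. If $d=0$, then $M$ is already MCM.
Let $d\geq1$.

\emph{Comparison with an MCM module.}
The total ring of fractions $Q$ of $R$ is Artinian and self-injective, so
every finitely generated $Q$-module embeds in a finite free one. Thus
$M\otimes Q$ is a $d$th syzygy of $M_1\otimes Q$ for some finitely
generated $R$-module $M_1$. Let $X$ be a $d$th syzygy of $M_1$; it is MCM.
By Schanuel's lemma, $M\otimes Q$ and $X\otimes Q$ become isomorphic after
adding finite free summands. Adding such summands to $M$ and $X$ does not
affect the assertion, so assume $M\otimes Q\cong X\otimes Q$. Clearing
denominators gives a nonzerodivisor $g\in R$ and maps
\[
 \alpha\colon M\to X,\qquad\beta\colon X\to M,\qquad
 \beta\alpha=g\cdot\mathrm{id}_M,\qquad\alpha\beta=g\cdot\mathrm{id}_X.
\]
If $g$ is a unit we are done. Otherwise $R/gR$ is Gorenstein of dimension
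less than $d$, and
\[
 L=\coker\alpha\oplus M/gM
\]
is an $R/gR$-module. By induction there is a centered tower
$R/gR=S_0\to\cdots\to S_r$ such that $L\otimes S_r$ is MCM over $S_r$.

\emph{Lifting the tower.}
We build a centered tower $R=P_0\to\cdots\to P_r$ such that $g$ is a
nonzerodivisor of $P_j$ and $P_j/gP_j=S_j[w_1,\ldots,w_j]$, with
indeterminates $w_i$. Suppose $P_{j-1}$ is given. Write
$S_j=S_{j-1}[\mathbf t]/(\bar h)$, lift $\bar h$ to
$h\in(\mathbf t)P_{j-1}[\mathbf t]$, and put
\[
 P_j=P_{j-1}[\mathbf t,w_j]/(h+gw_j).
\]
The polynomial $h+gw_j$ is a nonzerodivisor because its leading coefficient
in $w_j$ is $g$. Modulo $g$ it becomes the nonzerodivisor $\bar h$. Hence
an equation $ga=(h+gw_j)b$ forces $b=gb'$, and then $a=(h+gw_j)b'$. So $g$
is a nonzerodivisor of $P_j$, as required.

Put $P=P_r$ and $N=M\otimes_RP$. By construction,
\begin{equation}\label{eq:modg}
 \coker(\alpha\otimes P)\ \text{ and }\ N/gN\ \text{ are MCM over }P/gP.
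\end{equation}
By Lemma~\ref{lem:persist}, $X\otimes_RP$ is MCM over $P$, so it has no
$g$-torsion. Together with $\beta\alpha=g$, this shows that the kernel of
$\alpha\otimes P$ is $(0:_Ng)$. We obtain an exact sequence
\[
 0\longrightarrow gN\longrightarrow X\otimes_RP\longrightarrow
 \coker(\alpha\otimes P)\longrightarrow0.
\]
By \eqref{eq:rees} and \eqref{eq:modg}, the last term has
$\Ext^i_P(-,P)=0$ for $i\geq2$. Therefore $gN$ is MCM over $P$.

\emph{The last equation.}
Set $R'=P[t]/(gt)$, which is a centered extension of $P$. There is an exact
sequence of $P[t]$-modules
\[
 0\longrightarrow gN\longrightarrow M\otimes_RR'=N[t]/gtN[t]
 \longrightarrow(N/gN)[t]\longrightarrow0,
\]
in which $t$ acts as zero on $gN$. The first term is MCM over $P[t]/(t)$,
and the last is MCM over $P[t]/(g)$. By \eqref{eq:rees}, both have
$\Ext^i_{P[t]}(-,P[t])=0$ for $i\geq2$, and hence so does the middle term.
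Applying \eqref{eq:rees} with $u=gt$ shows that $M\otimes_RR'$ is MCM
over $R'$.
\end{proof}

A zerodivisor cannot simply be set equal to zero in a tower. It can,
however, be made nilpotent.

\begin{lemma}\label{lem:nilpotent}
Let $R$ be a Gorenstein ring, $\varphi\colon R\to B$ a ring map, and
$f\in\ker\varphi$. There is an elementary map $R\to R'$ such that $\varphi$
extends to $R'$ and $f$ is nilpotent in $R'$.
\end{lemma}
\begin{proof}
Choose $e\geq1$ such that $f^e=0$ in $R_\pp$ for each minimal prime $\pp$
containing $f$. Write $\ann_R(f^e)=(g_1,\ldots,g_m)$ and put
\[
 h=f^e-g_1t_1-\cdots-g_mt_m.
\]
If a minimal prime contains $f$, it does not contain every $g_i$. So $h$
lies in no minimal prime of the Gorenstein ring $R[t_1,\ldots,t_m]$, and is
a nonzerodivisor. In $R'=R[t_1,\ldots,t_m]/(h)$ we have
$f^{2e}=\sum_if^eg_it_i=0$. Since $\varphi(f)=0$, we can extend $\varphi$
by $t_i\mapsto0$.
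\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We construct towers $\ZZ=R_0\to R_1\to\cdots$ and compatible maps
$\varphi_i\colon R_i\to B$. Each step performs one task of the following
kinds.
\begin{enumerate}
\item Given $b\in B$, adjoin a variable and map it to $b$.
\item Given $f\in\ker\varphi_i$, make $f$ nilpotent by
Lemma~\ref{lem:nilpotent}.
\item Given a finite matrix over $R_i$, make its cokernel MCM by
Proposition~\ref{prop:mcm}, and extend $\varphi_i$ using the retraction.
\end{enumerate}
Each $R_i$ is a finitely generated $\ZZ$-algebra, so it gives rise to
countably many tasks. We may therefore schedule the steps so that every
$b\in B$ is treated, and every task arising over some $R_i$ is performed on
its image at a later stage. Put $C=\varinjlim R_i$. This ring is countable.
The map $C\to B$ is surjective by (1), and its kernel is nil by (2).

Let $\Phi$ be a finite matrix over $C$. By (3), it comes from a matrix over
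some $R_j$ whose cokernel $M$ is MCM. Extend that matrix to a resolution
$F$ of $M$ by finite free $R_j$-modules. By Lemma~\ref{lem:persist}, for
every $l\geq j$ the complex $F\otimes R_l$ resolves an MCM module. Thus
$F\otimes R_l$ and $\Hom_{R_j}(F,R_l)$ are exact away from degree zero. The
same holds for their direct limits $F\otimes C$ and $\Hom_{R_j}(F,C)$.
The first statement shows that $\ker\Phi$ is finitely generated, so $C$ is
coherent. The second shows that $\Ext^i_C(\coker\Phi,C)=0$ for all $i>0$.
\end{proof}

\section{The obstruction from duality}\label{sec:obstruction}

Let $R$ be coherent with a dualizing module $\omega$, and put
$s=s(\omega)$. Every localization $\omega'$ of $\omega$ is dualizing, with
$s(\omega')\leq s$, because finitely presented modules over a localization
are extended from $R$. For every finitely presented module $L$, the natural
map
\begin{equation}\label{eq:bidual}
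 L\longrightarrow\RHom_R(\RHom_R(L,\omega),\omega)
\end{equation}
is an isomorphism. Indeed, by \eqref{eq:dualizing} its cone has cohomology
only in degrees from $-s-1$ to $s$, and the cone vanishes for $L=R$. Hence
the cone for $L$ is the $m$-fold shift of the cone for an $m$th syzygy of
$L$. Taking $m>2s+1$ shows that it is zero.

Suppose now that $R$ is local. For a finitely generated proper ideal $J$,
define
\[
 \grade J=\min\{j:\Ext^j_R(R/J,\omega)\neq0\},\qquad
 \depth\omega=\max_J\grade J.
\]
By \eqref{eq:bidual}, these numbers exist and are at most $s$. If $L$ is
finitely presented and killed by a power of $J$, then
\begin{equation}\label{eq:grade}
 \Ext^j_R(L,\omega)=0\qquad(j<\grade J).
\end{equation}
To see this, filter $L$ by the modules $J^iL$ to reduce to the case $JL=0$.
Then use induction on $j$ and an exact sequence $0\to L'\to(R/J)^r\to L\to0$.
In particular, $\grade J\leq\grade J'$ whenever a power of $J$ lies in $J'$.

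\begin{lemma}\label{lem:depth}
If $R$ is a coherent local ring with a dualizing module $\omega$, then
$s(\omega)=\depth\omega$.
\end{lemma}
\begin{proof}
Put $t=\depth\omega$, and choose $J=(x_1,\ldots,x_r)$ of grade $t$. We first
show that $\Ext^t_R(L,\omega)\neq0$ for every nonzero finitely presented
$L$ killed by $J$. Dividing $L$ by all but one element of a minimal
generating set gives an exact sequence $0\to L'\to L\to R/J'\to0$, where
$J'\supseteq J$ is finitely generated and proper. Then $\grade J'=t$, and
$\Ext^{t-1}_R(L',\omega)=0$ by \eqref{eq:grade}. So the nonzero module
$\Ext^t_R(R/J',\omega)$ embeds in $\Ext^t_R(L,\omega)$.

Now let $N\neq0$ be finitely presented, and let $i$ be the largest integer
with $\Ext^i_R(N,\omega)\neq0$. We must show $i\leq t$. Let $K$ be the
Koszul complex on $x_1,\ldots,x_r$, in cohomological degrees $-r,\ldots,0$,
and put $Y=K\otimes_R\RHom_R(N,\omega)$. The cohomology modules of $Y$ are
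finitely presented and killed by $J$. They vanish above degree $i$, and
\[
 H^i(Y)=\Ext^i_R(N,\omega)/J\Ext^i_R(N,\omega)\neq0
\]
by Nakayama's lemma. By \eqref{eq:grade}, the module
$\Ext^p_R(H^q(Y),\omega)$ can be nonzero only for $p\geq t$ and $q\leq i$.
The hyper-Ext spectral sequence therefore gives
\[
 H^{t-i}\bigl(\RHom_R(Y,\omega)\bigr)\cong\Ext^t_R(H^i(Y),\omega)\neq0.
\]
By \eqref{eq:bidual}, $\RHom_R(Y,\omega)\simeq\Hom_R(K,N)$, which lies in
nonnegative degrees. Thus $t\geq i$.
\end{proof}

For a prime $Q$ of $S=R[T_1,\ldots,T_n]$ lying over $\pp$, let $h(Q)$ be
the height of $Q/\pp S$ in $S/\pp S$. This is a height in the fiber over
$\pp$, so $0\leq h(Q)\leq n$.

\begin{proposition}\label{prop:polynomial}
Let $\omega$ be a dualizing module of a coherent ring $R$, and suppose that
$S=R[T_1,\ldots,T_n]$ is coherent. Then $\omega_S=\omega\otimes_RS$ is a
dualizing module of $S$. For each prime $Q$ of $S$ over $\pp$,
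\[
 \depth(\omega_S)_Q=\depth\omega_\pp+h(Q).
\]
\end{proposition}
\begin{proof}
The first two conditions of \eqref{eq:dualizing} follow by flat base
change. Let $M$ be a finitely presented $S$-module. As an $R$-module it is
countably presented, so it is the limit of a sequence of finitely presented
$R$-modules $M_l$. Since $\omega_S$ is a direct sum of copies of $\omega$,
we have $\Ext^i_R(M_l,\omega_S)=0$ for $i>s(\omega)$. The exact sequence
$0\to\bigoplus M_l\to\bigoplus M_l\to M\to0$ gives
\[
 \Ext^i_S(S\otimes_RM,\omega_S)=\Ext^i_R(M,\omega_S)=0\qquad(i>s(\omega)+1).
\]
The Koszul complex of the operators $T_j\otimes1-1\otimes T_j$ on
$S\otimes_RM$ is a resolution of $M$ of length $n$. Hence
$\Ext^i_S(M,\omega_S)=0$ for $i>s(\omega)+1+n$, and $\omega_S$ is dualizing.

For the formula, assume that $(R,\pp)$ is local, and put $E=S_Q$,
$\omega_E=\omega\otimes_RE$ and $h=h(Q)$. Order the variables so that
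$T_{h+1},\ldots,T_n$ give a transcendence basis of $\Frac(S/Q)$ over
$R/\pp$. Let $R_1$ be the localization of $R[T_{h+1},\ldots,T_n]$ at the
prime generated by $\pp$. Then $E$ is a localization of
$R_1[T_1,\ldots,T_h]$. For $j\leq h$, choose a monic $f_j\in R_1[T_j]$
lifting the minimal polynomial of $T_j$ modulo $Q$ over the residue field
of $R_1$.

The $f_j$ lie in $QE$ and are monic in distinct variables, so they form a
regular sequence on both $E$ and $\omega_E$. The ring
$\bar E=E/(f_1,\ldots,f_h)$ is a localization of a finite free
$R_1$-algebra. It is therefore faithfully flat over $R$, and
$\bar E/\pp\bar E$ is Artinian. Let $J_0\subseteq\pp$ be finitely
generated. By \eqref{eq:rees} and flat base change,
\[
 \Ext^{j+h}_E\bigl(E/(J_0,f_1,\ldots,f_h),\omega_E\bigr)
 \cong\Ext^j_R(R/J_0,\omega)\otimes_R\bar E
\]
for all $j\in\ZZ$. Thus $\grade(J_0,f_1,\ldots,f_h)=\grade J_0+h$. Since
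$\bar E/\pp\bar E$ is Artinian, every finitely generated proper ideal of
$E$ has a power contained in an ideal of this form. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Put $S=R[T_1,\ldots,T_n]$ and $\sigma(Q)=\depth(\omega_S)_Q$. By
Lemma~\ref{lem:depth}, $\sigma(Q)$ is the FP-injective dimension of
$(\omega_S)_Q$, which cannot increase under further localization. Hence
\begin{equation}\label{eq:monotone}
 Q\subseteq Q'\ \Longrightarrow\ \sigma(Q)\leq\sigma(Q').
\end{equation}
Consider a strict chain of primes of $S$. At most $\dim R$ of its steps
change the contraction to $R$. Each of the other steps increases $h$, and
so increases $\sigma$ by Proposition~\ref{prop:polynomial}. Since
$0\leq\sigma\leq s(\omega)+n$, it follows from \eqref{eq:monotone} that
there are at most $s(\omega)+n$ such steps. This proves the inequality.

It remains to check that $s(\omega)\leq1$ when $R$ is a one-dimensional
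domain. We may assume that $R$ is local. Let $J\neq0$ be a finitely
generated proper ideal, and choose $0\neq a\in J$. A power of $J$ lies in
$aR$, and $\Ext^1_R(R/aR,\omega)=\omega/a\omega\neq0$. So $\grade J\leq1$.
The zero ideal has grade zero, and Lemma~\ref{lem:depth} applies.
\end{proof}

\section{The stably coherent example}\label{sec:example}

Write $\Gamma_\mm(M)$ for the submodule of elements of $M$ killed by a
power of $\mm$. The next lemma plays the role of Lemma~\ref{lem:persist}
and Proposition~\ref{prop:mcm}. It does not require $M$ to be finitely
generated, so it applies to modules over polynomial rings.

\begin{lemma}\label{lem:torsion}
Let $g,h$ be a regular sequence in a Noetherian ring $R$, and put
\[
 \mm=\sqrt{(g,h)},\qquad R'=R[t]/(gt-h),\qquad\mm'=(\mm,t)R'.
\]
Let $M$ be an $R$-module and $\Gamma=\Gamma_\mm(M)$.
\begin{enumerate}
\item If $\Gamma=0$, then $\Tor_i^R(M,R')=0$ for $i>0$.
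\item If $g\Gamma=h\Gamma=0$, then $\Gamma_{\mm'}(M\otimes_RR')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\Gamma=0$. If $gt-h$ kills $\sum_{i=0}^dm_it^i\in M[t]$,
then $hm_0=0$, $gm_d=0$, and $gm_{i-1}=hm_i$ for $1\leq i\leq d$. So each
$m_i$ is killed by powers of both $g$ and $h$, and is zero. Hence
\[
 0\longrightarrow M[t]\xrightarrow{\ gt-h\ }M[t]\longrightarrow
 M\otimes_RR'\longrightarrow0
\]
is exact, which proves (1). The snake lemma for multiplication by $t$
identifies the kernel of $t$ on $M\otimes_RR'$ with $(0:_Mh)$, as an
$R$-module. No nonzero element of this kernel is killed by $\mm$. Thus (2)
holds when $\Gamma=0$.

In general, apply what we have proved to $M/\Gamma$. By (1), the module
$M\otimes_RR'$ is an extension of $(M/\Gamma)\otimes_RR'$ by
$\Gamma\otimes_RR'$. Under the hypothesis of (2), the latter is
$\Gamma[t]$, on which $t$ is injective. Neither term has $\mm'$-torsion.
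\end{proof}

Fix a countable field $k$, and set
\[
 F=k(z),\qquad G=k+yF[y]=k\oplus yF\oplus y^2F\oplus\cdots.
\]
The graded domain $G$ is countable. It is integrally closed because $k$ is
algebraically closed in $F$. Call a finitely generated graded $k$-subalgebra
$R\subseteq G$ \emph{admissible} if it is Gorenstein of dimension two and
contains $k[y,yz]$. We write $R_+$ for its homogeneous maximal ideal.

\begin{lemma}\label{lem:step}
Let $R$ be admissible, $\varphi\in F^\times$, and $N_0\geq1$. There is a
homogeneous regular sequence $g,h\in R_+^{N_0}$ with $\sqrt{(g,h)}=R_+$ and
$\deg h>\deg g$ such that
\[
 R'=R[h/g]\cong R[t]/(gt-h)
\]
is admissible and $y\varphi$ is integral over $R'$.
\end{lemma}
\begin{proof}
The scheme $\Proj R$ is a projective curve over $k$ with function field
$F$. Let $\Lambda$ be the finite set of places of $F/k$ at which $\varphi$
has a pole. Each $\lambda\in\Lambda$ is centered at a homogeneous prime
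$P_\lambda$ of height one. Choose a nonzero homogeneous $f\in R_+$ lying in
every $P_\lambda$. Then choose a homogeneous $f_1\in R_+$ outside the
minimal primes of $fR$. After taking powers, we may assume that
$\deg f=\deg f_1=e$. The elements $f,f_1$ form a regular sequence, and the
ideal they generate has radical $R_+$. Each $P_\lambda$ is a minimal prime
of $fR$, so $f_1/f\in F$ has a pole at every $\lambda\in\Lambda$.

For $N\geq N_0$, put $g=f^N$ and $h=f_1^{N+1}$. Then
\[
 h/g=y^e\tau,\qquad\tau=(f_1/y^e)(f_1/f)^N\in F.
\]
Take $N$ so large that $\ord_\lambda\tau\leq e\ord_\lambda\varphi$ for all
$\lambda\in\Lambda$. Since $g,h$ is a regular sequence, $g$ is a
nonzerodivisor modulo $gt-h$. Therefore $R[t]/(gt-h)\cong R[h/g]$, and this
ring is admissible.

Let $W$ be a valuation ring of $F(y)$ containing $R'$. If $\varphi\in W$,
then $y\varphi\in W$. Otherwise $W\cap F$ is the valuation ring of some
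$\lambda\in\Lambda$. In that case $\varphi^e/\tau\in W$, so
\[
 (y\varphi)^e=(h/g)(\varphi^e/\tau)\in W.
\]
Thus $y\varphi$ lies in every such $W$, and is integral over $R'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Enumerate $F^\times$ as $\varphi_0,\varphi_1,\ldots$. Choose a sequence
$(n_i,\Phi_i)$ in which every pair $(n,\Phi)$, with $n\geq0$ and $\Phi$ a
finite matrix over $G[T_1,\ldots,T_n]$, occurs infinitely often. Start with
$R_0=k[y,yz]$. Suppose $R_i$ is given, and write $\mm_i=(R_i)_+$. If the
entries of $\Phi_i$ lie in $R_i[T_1,\ldots,T_{n_i}]$, let $M$ be its
cokernel over this Noetherian ring, and choose $N_0\geq1$ with
$\mm_i^{N_0}\Gamma_{\mm_i}(M)=0$. Otherwise take $N_0=1$. Define $R_{i+1}$
by applying Lemma~\ref{lem:step} to $R_i$, $\varphi_i$ and $N_0$. Put
\[
 A=\bigcup_iR_i,\qquad D=A_{A_+}=\bigcup_i(R_i)_{\mm_i}.
\]

\emph{Stable coherence.}
Let $\Phi$ be a finite matrix over $A[\mathbf T]$, where
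$\mathbf T=(T_1,\ldots,T_n)$. Choose $i$ such that $(n_i,\Phi_i)=(n,\Phi)$
and the entries of $\Phi$ lie in $R_i[\mathbf T]$. For $l\geq i$, let $M_l$
be the cokernel of $\Phi$ over $R_l[\mathbf T]$. Lemma~\ref{lem:torsion}
and induction give
\begin{equation}\label{eq:stable}
 \Gamma_{\mm_l}(M_l)=0,\qquad\Tor_j^{R_l}(M_l,R_{l+1})=0\qquad(l>i,\ j>0).
\end{equation}
Extend $\Phi$ to a resolution $L$ of $M_{i+1}$ by finite free
$R_{i+1}[\mathbf T]$-modules. By \eqref{eq:stable}, the complex
$L\otimes_{R_{i+1}}R_l$ resolves $M_l$ for every $l>i$. Hence
$L\otimes_{R_{i+1}}A$ is a resolution, and the kernel of $\Phi$ over
$A[\mathbf T]$ is finitely generated. So $A$ and its localization $D$ are
stably coherent.

\emph{Duality.}
Every finitely presented $D$-module is the cokernel of a matrix $\Phi$ over
$A$. Apply the previous paragraph with $n=0$. For $l>i$, the module
$(M_l)_{\mm_l}$ is zero or has positive depth, and $(R_l)_{\mm_l}$ is
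Gorenstein of dimension two. By local duality, the complex
$\Hom_{R_{i+1}}(L,(R_l)_{\mm_l})$ is exact in degrees at least two. In the
limit, $\Ext^j_D(\coker\Phi,D)=0$ for $j\geq2$. Thus $D$ is a dualizing
module over itself, with $s(D)\leq1$.

\emph{The integral closure.}
The $k$-algebra $G$ is generated by the elements $y\varphi_i$, so it is the
integral closure of $A$ in $\Frac A=F(y)$. Since $G_+=\sqrt{yG}$, the only
prime of $G$ over $A_+$ is $G_+$. The integral closure of $D$ is therefore
$G_{G_+}=k+yV$. The primes of this ring are $0$ and $yV$, so $\dim D=1$. It
is local and contains neither $z$ nor $z^{-1}$, so it is not Pr\"ufer.
Finally, composing $V$ with a place of $F/k$ gives a two-dimensional
valuation overring of $D$. With Theorem~\ref{thm:bound}, this yields
$\dim_vD=2$.
\end{proof}

\section{Earlier results and the limits of the constructions}
\label{sec:literature}

\subsection{Polynomial rings and duality}
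The first one-dimensional coherent domain with non-Pr\"ufer integral closure
is that of \cite{TVN}. Kim \cite{KimG} proved that it is Gorenstein
Pr\"ufer, and Tran \cite{Tran} then constructed a two-dimensional divisorial
domain with non-Pr\"ufer integral closure. These results do not assert
stable coherence. Geroldinger, Kim and Loper \cite[Problem~6]{GKL} asked
whether one can prove that $k+yV$ is not the integral closure of a coherent
domain. Theorem~\ref{thm:example} shows that one cannot when $k$ is
countable, even if stable coherence is required.

The closest predecessor of Section~\ref{sec:example} is Kim's recent
disproof \cite{KimP} of Conjectures~C$_1$ and C$_2$ of \cite{GV}. He
constructs stably coherent local domains of dimensions three and two from
successive hypersurface extensions. He proves stable coherence by showing
that a torsion submodule of each matrix cokernel eventually vanishes
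\cite[Lemma~3.2, Proposition~3.4]{KimP}. Lemma~\ref{lem:torsion} is an
instance of the same mechanism. The choice of equations in
Lemma~\ref{lem:step}, which lowers the dimension to one and determines the
integral closure, is what is added here.

Conjecture~C$_2$ asserted that, over a stably coherent domain, the primes of
a polynomial ring that contract to zero are finitely generated. Our example
shows that it fails already in dimension one.

\begin{corollary}\label{cor:upper}
For the domain $(D,\mm)$ of Theorem~\ref{thm:example}, the kernel $H$ of the
map $D[T]\to\Frac D$, $T\mapsto z$, is not finitely generated.
\end{corollary}
\begin{proof}
The residue of $z$ in $V/yV$ is transcendental over $D/\mm=k$, so
$H\subseteq\mm[T]$. Put $E=D[T]_{\mm[T]}$ and $N=E/HE\neq0$. By
Proposition~\ref{prop:polynomial} and Lemma~\ref{lem:depth}, $E$ is
dualizing over itself and $s(E)\leq1$. Suppose that $N$ is finitely
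presented. Since $y$ is a nonzerodivisor on $N$ and $\Ext^2_E(N/yN,E)=0$,
multiplication by $y$ on $\Ext^1_E(N,E)$ is surjective. So
$\Ext^1_E(N,E)=0$ by Nakayama's lemma. Also $\Hom_E(N,E)=0$, because
$H\neq0$. This contradicts \eqref{eq:bidual}.
\end{proof}

For $\omega=R$, Lemma~\ref{lem:depth} belongs to the Auslander--Bridger
theory of coherent rings developed by Hummel and Marley \cite{HM}. In
FP-injective dimension zero, the resulting inequality \eqref{eq:monotone}
gives exactly the conclusion that Vasconcelos sought, in every Krull
dimension.

\begin{corollary}\label{cor:prufer}
If $C$ is self-FP-injective and $C[T]$ is coherent, then $C/\qq$ has
Pr\"ufer integral closure for every prime $\qq$.
\end{corollary}
\begin{proof}
A domain has Pr\"ufer integral closure if every nonzero prime of its
polynomial ring that contracts to zero contains a polynomial of unit content
\cite[Theorem~1.1]{CF}. If this fails for $C/\qq$, there are a prime $Q$ of
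$C[T]$ over $\qq$ with $h(Q)=1$, and a maximal ideal $\pp$ of $C$ with
$Q\subseteq\pp[T]$. For $\omega=C$, Proposition~\ref{prop:polynomial} gives
$\sigma(Q)=1$ and $\sigma(\pp[T])=0$, contrary to \eqref{eq:monotone}.
\end{proof}

Thus the self-FP-injective ring in Theorem~\ref{thm:nil} cannot in general
be stably coherent, even for $B=\QQ[x,y]$.

\subsection{Countability and nilpotents}
Coherent self-FP-injective rings are the IF rings studied by Colby
\cite{Colby}. The scheduling of tasks in the proof of
Theorem~\ref{thm:nil} follows the pattern of Hochster's modifications
\cite{Hochster}, and the comparison of $M$ with a high syzygy is a standard
device of Cohen--Macaulay approximation \cite{AB}. We have not found
Proposition~\ref{prop:mcm} in the literature. The following two statements
show that neither countability nor nilpotents can be removed from
Theorem~\ref{thm:nil}.

\begin{proposition}\label{prop:uncountable}
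For an uncountable set $\Lambda$, the ring
\[
 B=\QQ[x,u_\lambda:\lambda\in\Lambda]/
 (xu_\lambda,\ u_\lambda u_\mu:\lambda\neq\mu)
\]
is not the quotient of a coherent ring by a nil ideal.
\end{proposition}
\begin{proof}
Suppose that $C\to B$ is such a quotient, and choose lifts $\tilde x$ and
$\tilde u_\lambda$. For each $e\geq1$, the image of $\ann_C(\tilde x^e)$ in
$B$ is a finitely generated ideal contained in
$\ann_B(x^e)=(u_\lambda:\lambda\in\Lambda)$. So it contains $u_\lambda^e$
for only finitely many $\lambda$. On the other hand, for each $\lambda$
there is an $e$ with $\tilde x^e\tilde u_\lambda^e=0$. This makes $\Lambda$
countable.
\end{proof}

\begin{proposition}\label{prop:normal}
The countable integrally closed domain $B=\ZZ+(x,y)\QQ[x,y]$ is not the
integral closure of any coherent domain.
\end{proposition}
\begin{proof}
Suppose that $D$ is coherent with integral closure $B$. The ring
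$D_1=D[x,y]$ is finite over $D$ and lies between $\ZZ[x,y]$ and $B$. Put
$I=(x,y)D_1$. The module $L=(D_1:I)=x^{-1}D_1\cap y^{-1}D_1$ is an
intersection of two finitely generated fractional ideals of $D$, so it is
finitely generated. It lies in $\QQ[x,y]$, so $qL\subseteq D_1$ for some
integer $q\geq1$. Induction on $n$ gives
\[
 cI^n\subseteq D_1\ \Longrightarrow\ q^nc\in D_1\qquad(c\in\Frac D).
\]
The ring $D_2=D_1[x/(2q),y/(2q)]\subseteq B$ is also finite over $D$, so
$dD_2\subseteq D_1$ for some integer $d\geq1$. Then
$d(2q)^{-n}I^n\subseteq D_1$ for every $n$. Hence $d/2^n\in B\cap\QQ=\ZZ$
for every $n$, which is absurd.
\end{proof}

Our arguments do not decide whether a one-dimensional stably coherent domain
without a dualizing module can have valuative dimension greater than two.
Nor do they decide whether every countable one-dimensional integrally closed
domain is the integral closure of a coherent domain; the ring in
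Proposition~\ref{prop:normal} has dimension three.

\end{document}
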